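\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts, enumitem}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\theoremstyle{definition}
\newtheorem*{setupSRF}{Setup for Section~\ref{sec.rankFour}}

\newcommand{\textdef}[1]{\textit{#1}}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Simple groups of Morley rank $4$]{A short proof that simple groups of Morley rank $4$ are bad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite Morley rank, simple group, bad group, conjugacy class}
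\subjclass[2020]{Primary 03C60; Secondary 20F11}
\begin{abstract}
We give a short proof of Wiscons' theorem that a simple group of Morley rank $4$ has no involutions and no proper definable subgroup of rank greater than $1$. The argument consists of rank counts, based on a lemma about translates of conjugation-invariant sets.
\end{abstract}
\maketitle

%%% SECTION %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This note concerns simple groups of Morley rank $4$; we write rank for Morley rank throughout. The Algebraicity Conjecture of Cherlin and Zilber predicts that there are none, since no simple algebraic group has dimension $4$. In rank at most $3$ the conjecture holds, by work of Cherlin \cite{Che79} and Fr\'econ \cite{Fre18}. In rank $4$, Wiscons reduced it to the case of a \textdef{bad group}, that is, a connected nonsolvable group of finite rank whose proper definable connected subgroups are all nilpotent. Our purpose is to give a simpler proof of his result.

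\begin{MainTheorem}[{Wiscons \cite[Theorem~A]{Wis16}}]\label{thm.A}
Let $G$ be a simple group of Morley rank $4$. Then every proper definable subgroup of $G$ has rank at most $1$, $G$ is a bad group, and $G$ has no involutions.
\end{MainTheorem}

The only earlier proof known to us is the original one; the sequel by Deloro and Wiscons on rank $5$ \cite{DW18} quotes the theorem as a fact. That proof determines the tori, the Borel subgroups, the $2$-rank and the strongly real elements of a counterexample, and then finds a contradiction in a point-line geometry on the involutions. Along the way it calls on splitting theorems for sharply $2$-transitive groups, on conjugacy, connectedness and torality theorems for decent tori, and on the theorem that simple bad groups have no involutions. None of these steps or results is needed below. Apart from the basic theory of rank and connectedness, we use Hrushovski's bound for actions on strongly minimal sets and the facts that connected groups of ranks $1$ and $2$ are, respectively, abelian and solvable. These are also used in \cite{Wis16}.

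The plan is to show that $G$ has no conjugacy class of rank $2$. Our tool is Lemma~\ref{lem.translate}: in a simple group, a nongeneric conjugation-invariant set meets each of its translates by a nontrivial element in a set of smaller rank. We apply it first to the conjugates of a subgroup of rank $2$, and learn that $G$ is generically $2$-transitive on the cosets of that subgroup and has no generic conjugacy class. For a class $X$ of rank $2$, this forces $X^{-1}X$ to be nongeneric, which the lemma again rules out. So nontrivial elements have centralizers of rank at most $1$, and the Brauer--Fowler count leaves no room for involutions. Since generic $2$-transitivity would produce an involution, there is no subgroup of rank $2$.

Several of the ideas are borrowed. Lemma~\ref{lem.translate} is a stabilizer argument of a kind that is standard in stable group theory \cite{Poi87}, and it may well be folklore; compare the treatment of Fr\'econ's theorem in \cite{PW16}. The inclusion \eqref{eq.KK} is known in additive combinatorics as the Katz--Koester trick \cite{KK10}. For simple algebraic groups, the link between products of classes and dense products of centralizers is studied in \cite{GMT13}. The two closing steps are classical, and versions of both occur in \cite{Wis16} and \cite{DW18}. Our contribution is to use Lemma~\ref{lem.translate} in place of the structural analysis.

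%%% SECTION %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Our general references are \cite{Poi87} and \cite{BN94}. Groups may carry additional structure, and definable includes interpretable.

\subsection{Rank and degree}

A definable subset of a definable set $E$ is \textdef{generic} in $E$ if it has the same rank as $E$. We use the following standard properties, the first two usually without comment.
\begin{enumerate}[label=(R\arabic*)]
\item Rank is definable in families, and it is additive: if $E\to F$ is a definable surjection whose fibers all have rank at most (respectively, at least) $k$, then $\rk E$ is at most (respectively, at least) $\rk F+k$.
\item A connected group has degree $1$, and so does each of its orbits in a definable action. A Cartesian product of two sets of degree $1$ has degree $1$. In a set of degree $1$, two generic subsets have generic intersection.
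\item\label{R.family} If a definable set contains infinitely many definable subsets of rank $n$ whose pairwise intersections have rank less than $n$, then its rank exceeds $n$.
\end{enumerate}

\subsection{Groups of small rank}

\begin{fact}[{Hrushovski, see \cite[Theorem~11.98]{BN94}}]\label{fact.Hru}
A group of finite Morley rank acting definably, faithfully and transitively on a set of rank $1$ and degree $1$ has rank at most $3$.
\end{fact}

\begin{fact}[{\cite{Rei75}, \cite{Che79}}]\label{fact.small}
A connected group of rank $1$ is abelian, and a connected group of rank $2$ is solvable.
\end{fact}

All that we need to know about groups of rank $2$ is the following consequence.

\begin{corollary}\label{cor.infiniteCentralizer}
In a connected group $B$ of rank $2$, every element has an infinite centralizer.
\end{corollary}
\begin{proof}
The derived subgroup of a connected group of finite rank is definable \cite[Chapter~5]{BN94}. As $B$ is solvable, $B'$ is proper, so $\rk B'\le 1$. For $b\in B$ we have $b^B\subseteq bB'$, whence $\rk C_B(b)\ge 1$.
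\end{proof}

%%% SECTION %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Translates of normal sets}

A subset of a group is \textdef{normal} if it is invariant under conjugation. Recall that an infinite simple group of finite rank is connected and centerless.

\begin{lemma}\label{lem.translate}
Let $G$ be a simple group of finite Morley rank, and let $1\le n<\rk G$. If $Y$ is a definable normal subset of $G$ with $\rk Y\le n$, then $\rk(Y\cap sY)<n$ for every nontrivial $s\in G$.
\end{lemma}
\begin{proof}
Suppose that $\rk(Y\cap sY)=n$ for some $s\in G$; we show that $s=1$. For definable $P,Q\subseteq G$, write $P\approx Q$ if their symmetric difference has rank less than $n$. This equivalence relation is preserved by translation and conjugation. For sets of rank $n$ and degree $1$, it holds exactly when $\rk(P\cap Q)=n$.

Partition $Y$ into definable sets $Y_1,\dots,Y_d$ of rank $n$ and degree $1$. Conjugation permutes their $d$ equivalence classes definably, and $G$ is connected, so $Y_k^g\approx Y_k$ for all $k$ and all $g\in G$. Since $\rk(Y\cap sY)=n$, there are $i$ and $j$ with $sY_i\approx Y_j$.

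Consider the definable subgroup $H:=\{h\in G: hY_i\approx Y_i\}$. It is normal, because $Y_i^g\approx Y_i$ for all $g$. The set $\{(h,y)\in H\times Y_i: hy\in Y_i\}$ has rank $\rk H+n$, and $(h,y)\mapsto(hy,y)$ embeds it in $Y_i\times Y_i$. Hence $\rk H\le n<\rk G$, and $H=1$ by simplicity. Now for every $g\in G$,
\[
s^gY_i\approx (sY_i)^g\approx Y_j^g\approx Y_j\approx sY_i,
\]
so $s^{-1}s^g\in H=1$. Thus $s$ is central, and $s=1$.
\end{proof}

%%% SECTION %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple groups of rank $4$}\label{sec.rankFour}

\begin{setupSRF}
The group $G$ is simple of rank $4$.
\end{setupSRF}

A definable subgroup of rank $3$ would have a coset space of rank $1$ and degree $1$ on which $G$ acts faithfully, against Fact~\ref{fact.Hru}. Hence \emph{every proper definable subgroup of $G$ has rank at most $2$.}

\subsection{Subgroups of rank $2$}

\begin{proposition}\label{prop.rankTwo}
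Suppose that $G$ acts definably and transitively on a set $\Omega$ of rank $2$. Then
\begin{enumerate}
\item every conjugacy class of $G$ has rank at most $3$, and
\item $G$ has an orbit on $\Omega\times\Omega$ whose complement has rank at most $3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\omega\in\Omega$, and let $B:=G_\omega^\circ$, a connected group of rank $2$. Its normalizer is proper, hence of rank $2$, so the set $\B$ of conjugates of $B$ has rank $2$ and degree $1$. Distinct members of $\B$ meet in rank at most $1$, by connectedness. Define
\begin{align*}
\B(g)&:=\{A\in\B: g\in A\}\quad\text{for } g\in G,\\
Y&:=\{g\in G:\B(g)\text{ is infinite}\},\\
F&:=\{(g,A)\in G\times\B: g\in A\}.
\end{align*}
The set $Y$ is definable and normal. Projecting $F$ to $\B$ gives $\rk F=4$, and then projecting $F$ to $G$ gives $\rk Y\le 3$. We claim that
\begin{equation}\label{eq.Y}
\rk(Y\cap A)\le 1\quad\text{for all }A\in\B.
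\end{equation}
If not, then by normality $Y\cap A$ is generic in $A$ for every $A\in\B$. Choose a nontrivial $s\in Y$. For each of the infinitely many $A\in\B(s)$, both $Y\cap A$ and $sY\cap A=s(Y\cap A)$ are generic in $A$, so $Y\cap sY\cap A$ has rank $2$. By \ref{R.family}, $\rk(Y\cap sY)\ge 3$. This contradicts Lemma~\ref{lem.translate} and proves \eqref{eq.Y}.

(1) By \eqref{eq.Y}, the pairs $(g,A)\in F$ with $g\notin Y$ form a set of rank $4$. Its projection to $G$ has finite fibers, so $\bigcup\B$ is generic in $G$. A conjugacy class of rank $4$ would therefore meet a member of $\B$. But the elements of such a class have finite centralizers, against Corollary~\ref{cor.infiniteCentralizer}.

(2) Since $\B$ has degree $1$ and $\B(g)\cap\B(h)\subseteq\B(gh^{-1})$, the elements $g$ with $\rk\B(g)=2$ form a normal subgroup of $G$. It lies in $Y$, so it is proper, hence trivial. Thus $\rk\B(g)\le 1$ whenever $g\ne 1$.

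Now count the pairs $(b,A)\in F$ with $b\in B$. Those with $b=1$ form a set of rank $2$. Those with $1\neq b\in Y$ form a set of rank at most $1+1$, by \eqref{eq.Y} and the previous paragraph. Those with $b\notin Y$ form a set of rank at most $2+0$. So the set of all these pairs has rank $2$. It projects onto $\B$, which also has rank $2$, and the fiber over $A$ is a copy of $B\cap A$. Hence $B\cap B^h$ is finite for some $h\in G$.

The stabilizer $G_\omega\cap G_\omega^h$ of $(\omega,\omega^h)$ contains $B\cap B^h$ with finite index, so it too is finite, and the orbit of $(\omega,\omega^h)$ has rank $4$. As $\Omega\times\Omega$ has rank $4$ and degree $1$, the complement of this orbit has rank at most $3$.
\end{proof}

\subsection{Centralizers}

\begin{proposition}\label{prop.centralizers}
Every nontrivial element of $G$ has a centralizer of rank at most $1$.
\end{proposition}
\begin{proof}
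Otherwise some element has a centralizer of rank exactly $2$, and its conjugacy class $X$ has rank $2$. Let $D:=X^{-1}X$ be the image of
\[
\delta:X\times X\to G,\qquad (x,y)\mapsto x^{-1}y.
\]
The map $\delta$ commutes with conjugation, so $D$ is normal. Apply Proposition~\ref{prop.rankTwo} with $\Omega=X$. The orbit given by (2) is mapped by $\delta$ onto a single conjugacy class, which has rank at most $3$ by (1), and the rest of $X\times X$ has rank at most $3$. Therefore $\rk D\le 3$.

The pairs of distinct elements of $X$ form a set of rank $4$, so $\delta$ has an infinite fiber over some $s\neq 1$. In other words, $L:=\{x\in X: xs\in X\}$ is infinite. For $x\in L$ we have $x^{-1}X=s(xs)^{-1}X$, and so
\begin{equation}\label{eq.KK}
x^{-1}X\subseteq D\cap sD\quad\text{for all }x\in L.
\end{equation}
Each set $x^{-1}X$ has rank $2$. For distinct $x,y\in L$, the intersection
\[
x^{-1}X\cap y^{-1}X=x^{-1}(X\cap xy^{-1}X)
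\]
has rank at most $1$, by Lemma~\ref{lem.translate} applied to $X$. Now \ref{R.family} gives $\rk(D\cap sD)\ge 3$, which contradicts Lemma~\ref{lem.translate} applied to $D$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm.A}}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
We first exclude involutions by the Brauer--Fowler count (compare \cite[Theorem~10.3]{BN94}). Suppose that $I$ is a conjugacy class of involutions. By Proposition~\ref{prop.centralizers}, $\rk I\ge 3$, so the pairs $(i,j)$ of distinct elements of $I$ form a set of rank at least $6$. Map such a pair to $r:=ij\neq 1$. Given $r$, the pair is determined by $i$, and $i$ inverts $r$. The elements inverting $r$ form a coset of $C(r)$, so by Proposition~\ref{prop.centralizers} every fiber has rank at most $1$. This gives $6\le \rk G+1=5$, which is absurd. So $G$ has no involutions.

Next, suppose that $G$ has a definable subgroup of rank $2$, and let $\Omega$ be its coset space. By Proposition~\ref{prop.rankTwo}(2), $G$ has a unique orbit $\orbit$ of rank $4$ on $\Omega\times\Omega$. Take $(\alpha,\beta)\in\orbit$. Its stabilizer is finite, and in particular $\alpha\ne\beta$. The pair $(\beta,\alpha)$ has the same stabilizer, so it also lies in $\orbit$. Hence some $w\in G$ exchanges $\alpha$ and $\beta$. Since $w^2$ lies in the finite stabilizer, $w$ has finite order, and this order is even because $w$ exchanges two distinct points. Thus $G$ has an involution, a contradiction.

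Every proper definable subgroup of $G$ therefore has rank at most $1$. The connected ones are abelian by Fact~\ref{fact.small}, and $G$ is connected and nonsolvable, so $G$ is a bad group.
\end{proof}

%%% REFERENCES %%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
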